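# Aging slower than any power law in the ferromagnetic phase of a random magnet: two-dimensional random-bond Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The aging of the energy and the AC susceptibility of the two-dimensional random-bond Ising ferromagnet is studied rigorously. The couplings are independent, with any nondegenerate distribution on a positive interval $[J_-,J_+]$. The infinite system is quenched to any positive temperature below the Curie point of the uniform magnet with coupling $J_-$. The excess energy is not $O(t^{-b})$ for any $b>0$, however weak the disorder. The same holds for the aging part of the absorption $\chi''(\omega,t)$ at all but finitely many frequencies, and for that of the dispersion $\chi'(\omega,t)$ outside a discrete set of frequencies. Asymptotic $\omega t$-scaling of $\chi''$ fails on every frequency band. The power laws used to fit aging in disordered and reentrant ferromagnets can therefore only be transients in this model. No frustration is needed for these effects.

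## I. INTRODUCTION

The origin and time dependence of aging in the ferromagnetic (FM) phase of random magnets have long been debated. The absorption at age $t$ after a quench is commonly fitted by

$$\chi''(\omega,t)=\chi_0''(\omega)+A''(\omega)\,t^{-b''}.\tag{1}$$

Dupuis et al. [1] have found $b''\approx0.2$ and $\omega t$-scaling in CdCr$_{1.8}$In$_{0.2}$S$_4$. Suzuki and Suzuki [2] have found $b''=0.074\pm0.016$ (at 0.05 Hz and 7 K) and no $\omega t$-scaling in the Cu$_{0.2}$Co$_{0.8}$Cl$_2$-FeCl$_3$ graphite bi-intercalation compound (GBIC). They attribute the aging to a chaotic FM phase containing frustrated clusters. Measurements over a finite time cannot decide whether Eq. (1) is an asymptotic law.

There are two pictures of aging in a ferromagnet with random bonds. (i) Huse and Henley [3] have argued that domain walls meet barriers growing as a power of the domain size, so that relaxation is logarithmic. (ii) Paul, Puri, and Rieger [4] have inferred logarithmic barriers from simulations, and hence power laws with exponents depending on temperature and disorder. Henkel and Pleimling [5] have analyzed aging on this basis, using the form $t^{-a}\Phi(\omega t)$ for the absorption. Later simulations [6] indicate a crossover from (ii) to slower growth.

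Rigorous results are fewer. Wouts [7] has proved power-law lower bounds on the equilibrium autocorrelation of the dilute Ising model, confirming a rare-droplet argument of Huse and Fisher [8]. Such bounds are compatible with both pictures. For the pure planar model, Ganguly and Gheissari [9] have shown that a reversed domain disappears in polynomial time. We know of no earlier proof that excludes power-law aging after a quench of an infinite random-bond ferromagnet.

In this paper we prove that neither Eq. (1) nor $\omega t$-scaling holds asymptotically in the two-dimensional model. We first construct domains pinned by rare valleys of weak bonds. We then show that a power-law decay of the energy would fill these domains with opposite phases and so arrest itself. Finally we relate the energy to the AC susceptibility. We treat the triangular lattice, on which the Cu and Co ions of the GBIC lie, and the square lattice used in simulations.

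## II. MODEL AND PROCEDURE

Spins $\sigma_x=\pm1$ occupy $\mathbb Z^2$, with bonds along $(1,0)$, $(0,1)$, and $(1,1)$. This is the triangular lattice. The Hamiltonian is

$$\mathcal H=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y-H\sum_x\sigma_x .\tag{2}$$

The couplings are independent, identically distributed, and not constant, with $0<J_-\le J_{xy}\le J_+<\infty$. The square lattice is included by putting $J=0$ on all $(1,1)$ bonds. These bonds are then never varied, but they still count in defining paths of neighboring sites.

We fix $0<T=1/\beta<T_0$, where $T_0$ is the Curie temperature for the uniform coupling $J_-$. Thus $T_0=4J_-/\ln3$ for the triangular lattice and $T_0=2J_-/\ln(1+\sqrt2)$ for the square lattice.

At $t=0$ the spins are independent and unbiased. Spin $x$ then flips at rate $c_x=\exp[-\beta\sigma_x(\sum_yJ_{xy}\sigma_y+H)]$, with $H=0$ apart from the probing field. In a given sample, $\mu_t$ is the law at age $t$, $\mu^\pm$ are the plus and minus Gibbs states, and $\mu_{\rm eq}=(\mu^++\mu^-)/2$. The disorder average is $\mathbb E$. The *excess energy* $\rho(t)$ is the averaged energy per spin in $\mu_t$ minus that in $\mu_{\rm eq}$.

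The AC field is switched on a fixed time $v_0$ before the reading; $v_0$ is arbitrary. Its envelope is any real $C^1$ function $g$ of the delay $v$, with $g(0)=1$ and $g(v_0)=0$. First-order perturbation of the rates gives

$$\chi'+i\chi''=\int_0^{v_0}g(v)\,e^{i\omega v}\,\mathbb E\,\mu_{t-v}(\Psi_v)\,dv,\tag{3}$$

$$\Psi_v(\sigma)=-\beta\sum_x\sigma_xc_x(\sigma)\,[m_v(\sigma^x)-m_v(\sigma)].\tag{4}$$

Here $m_v(\sigma)$ is the mean of $\sigma_0$ a time $v$ after starting from $\sigma$, and $\sigma^x$ is $\sigma$ with spin $x$ flipped. The *aging parts* $\Delta\chi'$ and $\Delta\chi''$ are obtained by subtracting the same expression evaluated in $\mu_{\rm eq}$.

We write $Q_k=\{-k,\dots,k\}^2$, and $\|\cdot\|_Q$ for the total variation distance between marginals on $Q$. Positive constants $c,C$ may change from line to line. We use the following standard facts.

(i) *Monotonicity and locality* [10]. All initial and boundary conditions can be run with common noise so that their order is preserved. Information reaches a given site from distance $k$ within time $v$ with probability at most $(Cv)^k/k!$.

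(ii) *Spectral gap* [10]. In $Q_k$ the gap is at least $e^{-Ck}$, uniformly in the boundary condition and the couplings.

(iii) *Correlation inequalities* [11]. These are the Griffiths inequalities, and the FKG inequality for product and random-cluster measures.

(iv) *Sharpness* [12]. The spin correlation of a uniform Ising magnet decays exponentially above its critical temperature.

## III. RESULT

### A. Aging of $\rho(t)$, $\chi'(\omega,t)$, and $\chi''(\omega,t)$

**Theorem.** Under the assumptions of Sec. II the following hold.

(a) There are ages $t_n\to\infty$ such that $t_n^b\rho(t_n)\to\infty$ for every $b>0$.

(b) These ages can be chosen so that $t_n^b|\Delta\chi''(\omega,t_n)|\to\infty$ for every $b>0$ and all but finitely many $\omega>0$. The same holds for $\Delta\chi'$ outside a discrete set of frequencies.

(c) There are no exponent $a\ge0$, function $\Phi$, and open band of frequencies such that, for each $\omega$ in the band,

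$$\Delta\chi''(\omega,t)=[1+o(1)]\,t^{-a}\Phi(\omega t)\qquad(t\to\infty).\tag{5}$$

(d) The quantities $|\rho|$, $|\Delta\chi'|$, and $|\Delta\chi''|$ are at most $C/\ln t$, except on a set of ages whose measure in $[0,t]$ is $O(t^{3/4})$.

By (d), the constant $\chi_0''$ in Eq. (1) would have to be the equilibrium value. Part (b) then excludes Eq. (1), whatever its parameters. The rest of this section proves the theorem.

### B. Wall free energy $F(x,y)$

Domain walls lie on the dual honeycomb lattice, one vertex of which we call $0$. Give the dual edge crossing bond $e$ the weight $\theta_e=e^{-2\beta J_e}\ge\theta_-=e^{-2\beta J_+}$.

For a finite set $D$ of dual edges, let $Z_D$ be the sum of $\theta^\eta=\prod_{e\in\eta}\theta_e$ over all $\eta\subset D$ with even degrees. Such an $\eta$ is a union of disjoint self-avoiding loops. Let $Z_D^{xy}$ be the same sum with odd degrees exactly at $x$ and $y$, and put

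$$G_D(x,y)=Z_D^{xy}/Z_D,\qquad F_D=-\ln G_D,$$

with $G_D(x,x)=1$. We omit $D$ in the infinite-volume limit.

$G_D$ is the spin correlation of the dual Ising model. By the Griffiths inequalities it increases with $D$ and with each $\theta_e$, and $F_D$ obeys the triangle inequality. Since $T<T_0$, fact (iv) gives a $\kappa>0$ such that in every sample

$$\kappa|x-y|-C\le F(x,y)\le C|x-y|.\tag{6}$$

The subadditive ergodic theorem, with this Lipschitz bound, gives a norm $\tau\ge\kappa|\cdot|$ such that

$$\mathbb E|F(x,y)-\tau(y-x)|=o(|y-x|).\tag{7}$$

Following the random-line representation [13], give a self-avoiding path or loop $\gamma\subset D$ the weight $w_D(\gamma)=\theta^\gamma Z_{D\setminus\gamma}/Z_D$. The ratio $Z_D/Z_{D\setminus\gamma}$ is a nonnegative combination of dual correlations on $D\setminus\gamma$. Hence $w_D(\gamma)$ decreases with $D$. For edge-disjoint pieces,

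$$w_D(\gamma_1\cup\gamma_2)=w_D(\gamma_1)\,w_{D\setminus\gamma_1}(\gamma_2)\ge w_D(\gamma_1)\,w_D(\gamma_2).\tag{8}$$

A configuration counted in $Z_D^{xy}$ contains between one and three paths from $x$ to $y$, since such a path is fixed by its first edge. Therefore

$$G_D(x,y)\le\sum_{\gamma:x\to y}w_D(\gamma)\le3G_D(x,y).\tag{9}$$

These facts give the *cutting rule*: summing over a piece that runs from $x$ to $y$ inside $D'$ costs at most a factor $3G_{D'}(x,y)$.

Cut a path each time it reaches a large fixed distance from the previous cut. Each piece has a bounded number of edges. By Eq. (6), the sum over a complete piece and its endpoint is at most $1/2$. Thus, uniformly in $D$,

$$\sum_{\gamma\text{ from }x,\ |\gamma|\ge n}w_D(\gamma)\le Ce^{-cn}.\tag{10}$$

Three properties of the plus phase follow. A *minus path* is a path of neighboring sites with spin $-1$.

(P1) Under $\mu^+$, the box $Q_k$ contains a minus path of diameter at least $k/4$ with probability at most $Ce^{-ck}$. Indeed, such a path is surrounded by a long loop, and $w$ is the probability of that loop.

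(P2) The Gibbs state in $Q_k$ with plus boundary differs from $\mu^+$ on $Q_{k/2}$ by at most $Ce^{-ck}$. In the usual monotone coupling they agree there unless a minus path crosses the annulus in the $\mu^+$ sample.

(P3) A time $v$ after an all-plus start, the mean of $\sigma_x$ is within $Cv^{-c}$ of $\mu^+(\sigma_x)$. It is at least $\mu^+(\sigma_x)$ by monotonicity. For the upper bound, impose a plus boundary on $x+Q_k$ with $k$ a small multiple of $\ln v$, and use (ii) and (P2).

We also need the dependence on the weights. $G_D$ is a ratio of two affine functions of $\theta_e$ with nonnegative coefficients. Hence $\partial\ln G_D/\partial\theta_e$ lies in $[0,1/\theta_-]$ and changes by at most a constant factor as $\theta_e$ varies. Moreover, if $D$ connects $x$ to $y$,

$$\sum_{e\ \rm random}\frac{\partial\ln G_D(x,y)}{\partial\theta_e}\ge\theta_-F_D(x,y).\tag{11}$$

This is a form of the steepness inequality [11]. To prove it, write $G_D=\phi(A)$, where $\phi$ is the dual random-cluster measure and $A$ is the event that $x$ and $y$ are connected. Reveal the random edges in a fixed order. Let $a_e$ and $b_e$ be the probabilities that $e$ is open given the earlier edges, under $\phi(\cdot|A)$ and $\phi$ respectively. Then $a_e\ge b_e\ge\theta_-$. The chain rule for relative entropy gives

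$$F_D\le\sum_e\phi\!\left[\frac{(a_e-b_e)^2}{b_e(1-b_e)}\,\Big|\,A\right]\le\frac1{\theta_-}\sum_e\big[\phi(e\text{ open}|A)-\phi(e\text{ open})\big].$$

The last step uses $a_e-b_e\le1-b_e$ and the FKG inequality for the increasing function $b_e$. The final bracket equals $\theta_e(1-\theta_e)\,\partial\ln G_D/\partial\theta_e$, which proves Eq. (11).

### C. Valleys of $F$

The first lemma says that a wall can gain much more free energy from a rare region than the region costs in log-probability.

**Lemma 1.** For each $\nu\in(0,1)$ there are $\delta>0$ and $r_0$ with the following property. For every $y\in\mathbb Z^2$ with $|y|\ge r_0$ there are a finite set $D$ and a number $E\ge\delta|y|$ such that

$$\mathbb P[F_D(0,y)\le\tau(y)-E]\ge e^{-\nu E}.\tag{12}$$

The proof combines the straightness of Lipschitz curves at most scales [14] with fractional moments and a change of measure, tools familiar from directed polymers [15].

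*Proof. Corridors.* By Eqs. (6) and (10), there is a constant $M$ such that, for large $|y|$, paths with more than $M|y|$ edges have total weight at most $G(0,y)/4$. Fix a large integer $m$. Choose a multiple $\ell$ of $m^{m^3}$ between $M|y|$ and $2M|y|$. Regard each shorter path as a 1-Lipschitz curve on $[0,\ell]$, constant after its end.

Let $\gamma_j$ be its linear interpolation at multiples of $m^j$. The differences $\dot\gamma_j-\dot\gamma_{j+1}$ are orthogonal in $L^2$. Hence some $j<m^3$ satisfies

$$\int_0^\ell|\dot\gamma_j-\dot\gamma_{j+1}|^2\le\ell/m^3.$$

Put $h=m^j$, and divide $[0,\ell]$ into intervals of length $mh$. Call an interval *bent* if $|\gamma_j-\gamma_{j+1}|>h$ somewhere on it. A bent interval contributes at least $h/m$ to the integral, so there are at most $\ell/(m^2h)$ of them.

Take a spatial grid of mesh $h$. Record the cell of the curve at each multiple of $mh$, which intervals are bent, and the cell at each multiple of $h$ inside bent intervals. The number of possible records is at most

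$$(Cm^2)^{\ell/(mh)}\le\exp\!\left(\frac{C\ln m}{m}\,\frac{|y|}{h}\right).$$

A record locates the curve to within $Ch$ at all times. It thus confines the path to a corridor $D$ with at most $Ch|y|$ edges. The constants do not depend on $m$. By Eq. (9) in a large volume and the cutting rule,

$$G(0,y)\le6\sum_h\sum_DG_D(0,y).\tag{13}$$

*Change of measure.* Fix a corridor connecting $0$ to $y$, and put $n=\nu/2$. For $0\le s\le1$, let $\mathbb E_s$ denote the average after weighting the law of each random $\theta_e$ in $D$ by $e^{s\theta_e}$.

Condition on all weights but one, and use ${\rm Cov}(\theta,f(\theta))\ge{\rm Var}(\theta)\min f'$. The derivative of $G_D^n$ changes by at most a constant factor as that weight varies. Together with Eqs. (11) and (6), this gives

$$\frac{d}{ds}\mathbb E_sG_D^n=\sum_e{\rm Cov}_s(\theta_e,G_D^n)\ge cn\,\mathbb E_s\Big[G_D^n\sum_e\frac{\partial\ln G_D}{\partial\theta_e}\Big]\ge cn|y|\,\mathbb E_sG_D^n.$$

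This is where the nondegeneracy of the disorder is used. The Cauchy-Schwarz inequality gives $\ln\mathbb E_sG_D^n\le\frac12\ln\mathbb EG_D^\nu+s^2|D|$. Taking $s$ to be a small multiple of $n/h$, we obtain

$$\tfrac12\ln\mathbb EG_D^\nu\ge\ln\mathbb EG_D^n+c_1n^2|y|/h,\tag{14}$$

with $c_1$ independent of $m$.

*Conclusion.* Choose $m$ so large that $C\ln m/m\le c_1n^2/2$. Raise Eq. (13) to the power $n<1$ and average. Jensen's inequality and Eq. (7) show that some corridor satisfies

$$\ln\mathbb EG_D^n\ge-n\tau(y)-c_1n^2|y|/(2h)-o(|y|).$$

Put $Y=\tau(y)-F_D(0,y)$. Since $h\le m^{m^3}$, Eq. (14) gives $\mathbb Ee^{\nu Y}\ge e^{2\nu\delta|y|}$ for some $\delta=\delta(\nu)>0$ and all large $|y|$.

Suppose Eq. (12) failed for every $E\ge\delta|y|$. Since $Y\le\tau(y)$, integration of the tail would give $\mathbb Ee^{\nu Y}\le e^{\nu\delta|y|}+\nu\tau(y)$. This is a contradiction for large $|y|$. ∎

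### D. Pinned domains

**Lemma 2.** Run the dynamics in $Q_L$ with plus boundary, starting from all minus. For every $K$, with probability tending to one as $L\to\infty$, a minus path of diameter at least $cL$ is present at all times up to $L^K$. The probability refers to both disorder and noise.

*Proof.* Put $R=c_2L$. If the constant $c_2$ is small, Eqs. (6), (9), and (10) show that restriction to $Q_L$ changes $F(x,y)$ by $O(1)$ for $|x|,|y|\le2R$. We choose $\nu$ with $1/(3\nu)>K+7$, then a large integer $N$, then a small $\alpha>0$, and finally let $R\to\infty$.

*Step 1: a polygon of valleys.* Let $P_1,\dots,P_N$ be the vertices of a regular polygon centered at the origin, with radius $R$ and side $S$. For large $N$, any two nonadjacent sides satisfy

$$\tau(P_{j+1}-P_i)+\tau(P_j-P_{i+1})\ge\tau(P_{i+1}-P_i)+\tau(P_{j+1}-P_j)+\kappa S.\tag{15}$$

To see this, let $j=i+m$ with $2\le m\le N/2$. The two chords on the left have total length at least $mS$, which suffices if $m$ exceeds a constant. For smaller $m$, all four vectors are within an angle $O(1/N)$ of a unit vector $\hat e$. The chords then exceed the sides by $S[(2m-2)\tau(\hat e)+O(1/N)]$.

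Choose lattice vectors $y_i$ with $|y_i|\ge r_0$, within an angle $1/N$ of the forward tangent to the circle at $P_i$. Let $E_i$ be given by Lemma 1, and put $n_i=\lfloor\ln R/(\nu E_i)\rfloor$.

We say there is a *valley* of type $i$ at $p_i$ if the event in Eq. (12) occurs after translation to each of $p_i+jy_i$, $0\le j<n_i$. These events increase with $\theta$, so a valley has probability at least $1/R$.

Put $q_i=p_i+n_iy_i$ and $\ell_i=|q_i-p_i|$, which is of order $\ln R$. All the edges involved have both ends in a strip $V_i$ of bounded width around $[p_i,q_i]$. In a valley,

$$F(p_i,q_i)\le\tau(q_i-p_i)-n_iE_i,\qquad n_iE_i\ge\delta\ell_i .\tag{16}$$

We now plant the valleys, in the manner of Ref. [16]. Choose the $p_i$ independently and uniformly among the lattice points in squares of side $\alpha R$ around the $P_i$. Condition the disorder on having a valley at each $p_i$.

The resulting disorder has density $\prod_iX_i/\mathbb EX_i$ relative to the original law, where $X_i$ counts the valleys of type $i$ in square $i$. Valleys in disjoint strips are independent, so

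$${\rm Var}\,X_i/(\mathbb EX_i)^2=O\big(\ln^2R/(\alpha^2R)\big).$$

The planted and original laws therefore differ by $o(1)$ in total variation.

Since the conditioning is on increasing events, planting can be realized by raising weights inside the $V_i$ of an original sample. Let $F',G'$ refer to the planted sample in $Q_L$. Let $F^k,G^k$ refer to the sample with every valley planted except the $k$th. Then $F'\le F^k\le F+O(1)$, and both differ from $F$ by $O(\ln R)$ within distance $2R$ of the origin.

*Step 2: two inequalities.* We claim that the following hold with probability at least $1-C_{\nu,N}\alpha-o(1)$. First, for all choices $x_i\in V_i$ and all nonadjacent sides $i,j$,

$$F'(x_i,x_{j+1})+F'(x_{i+1},x_j)\ge F'(x_i,x_{i+1})+F'(x_j,x_{j+1})+\kappa S/2.\tag{17}$$

Second, for all $k$, $u\in V_{k-1}$, $z\in V_k$, and $u'\in V_{k+1}$,

$$F^k(u,z)+F^k(z,u')\ge F'(u,p_k)+F'(p_k,u')+B,\qquad B=\frac{\ln R}{3\nu}.\tag{18}$$

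Equation (17) follows from Eqs. (7) and (15) and the Lipschitz bound, once $\alpha$ is small.

For Eq. (18) we average increments of $F$, as is done for Busemann functions [17]. Fix the offsets $u-p_{k-1}$ and $z-p_k$. Let $y$ be the lattice vector nearest to the vector of length $|z-p_k|$ pointing along $P_k-P_{k-1}$. Put

$$Y=F^k(u,p_k+y)-F^k(u,p_k).$$

The function $F^k(u,\cdot)$ is independent of $p_k$. It equals $\tau(\cdot-u)$ up to an error of mean absolute value $o(R)$. On averaging over $p_k$, the errors in $Y$ cancel except in a boundary layer of relative area $O(\ell_k/\alpha R)$. They therefore contribute $o(\ell_k)$. The direction of $p_k-u$ is within $CN\alpha$ of that of $P_k-P_{k-1}$, so

$$\mathbb EY\ge\tau(y)-CN\alpha\ell_k-o(\ell_k).$$

On the other hand, $Y\le F(p_k,p_k+y)+O(1)$ by the triangle inequality. Hence the positive part of $Y-\tau(y)$ has mean $o(\ell_k)$. By Markov's inequality, $Y\ge\tau(y)-\delta\ell_k/12$ except with probability $CN\alpha/\delta+o(1)$.

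Now $|z-p_k-y|\le C\ell_k/N+O(1)$, and $N$ was chosen after $\delta$. Also, a number of offsets bounded independently of $R$ approximates all offsets to any prescribed fraction of $\delta\ell_k$. The Lipschitz bound thus gives, simultaneously for all $u$ and $z$,

$$F^k(u,z)\ge F^k(u,p_k)+\tau(z-p_k)-\delta\ell_k/4.$$

In the same way, $F^k(z,u')\ge F^k(q_k,u')+\tau(q_k-z)-\delta\ell_k/4$. Add these, and use Eq. (16) for $F'$ together with the triangle inequality. The result is Eq. (18), because $n_kE_k-\delta\ell_k/2\ge n_kE_k/2\ge B$.

From now on we fix a sample satisfying Eqs. (17) and (18). For any dual vertex $z$, the triangle inequality turns Eq. (17) into

$$G'(x_i,z)G'(z,x_{i+1})G'(x_j,z)G'(z,x_{j+1})\le e^{-\kappa S/2}G'(x_i,x_{i+1})G'(x_j,x_{j+1}).\tag{19}$$

Likewise, for any dual vertex $z$ and any $a,a'\in V_k$,

$$G^k(u,z)G^k(z,a)G^k(a',z)G^k(z,u')\le e^{-B}G'(u,p_k)G'(p_k,u').\tag{20}$$

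Indeed, if $G^k(z,a)\ge G^k(z,a')$, the left side is at most $G^k(u,a)G^k(a,u')$, and Eq. (18) applies. The other case is symmetric.

*Step 3: the weight of escape.* Call a loop *anchored* if it passes through marks $x_1\in V_1,\dots,x_N\in V_N$ in this cyclic order. Let $\mathcal M$ be the set of configurations with an anchored loop. Let $\partial\mathcal M$ consist of those in $\mathcal M$ from which one flip leads out of $\mathcal M$. Write $\pi$ for the Gibbs measure, and put

$$W=\max_{x_i\in V_i}\prod_iG'(x_i,x_{i+1}).$$

A flip adds a hexagon to the walls, modulo 2. Suppose it destroys all anchored loops. Take one such loop, and divide it at its marks into $N$ closed arcs. At least two arcs meet the hexagon. Otherwise $N-1$ consecutive arcs survive, and they carry all the marks in order. There are two cases.

(α) Two nonadjacent arcs meet the hexagon. Cut the loop at the marks and at the hexagon, and apply Eq. (19). Moving a cut within the hexagon costs a constant factor.

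(β) Only the two arcs adjoining some $x_k$ meet the hexagon. The path from $x_{k-1}$ to the first contact survives the flip, as does the path from the last contact to $x_{k+1}$. Both avoid $V_k$, since otherwise they would supply a new mark. Cut the loop at the marks other than $x_k$, at these two contacts, and at the first and last visits $a,a'$ to $V_k$ between the contacts. Four of the pieces use no planted edge of $V_k$, and Eq. (20) applies to them. The piece from $a$ to $a'$ costs at most 3.

There are $O(R^2)$ hexagons and $O(\ln^{N+2}R)$ choices of the other cuts. Hence, for large $R$,

$$\pi(\partial\mathcal M)\le R^3e^{-B}W.\tag{21}$$

*Step 4: the weight of $\mathcal M$.* Take points $x_i$ attaining $W$. Draw independent paths $\gamma_i$ from $x_i$ to $x_{i+1}$ with probability proportional to $w$. By Eq. (9), each normalization is at least $G'(x_i,x_{i+1})$. The following three events have probability $o(1)$.

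(1) Two nonadjacent paths meet. By Eq. (19), this has probability $O(R^2e^{-\kappa S/2})$.

(2) Some $\gamma_i$ visits a point $z'\in\gamma_{i+1}\cup V_{i+1}$ no later than a point $z\in\gamma_{i-1}\cup V_i$. Cut the three paths at $z$ and $z'$, or within $O(\ln R)$ of these points. The seven pieces regroup into one route from $x_{i-1}$ to $x_{i+2}$ and two routes from $x_i$ to $x_{i+1}$. Apply Eq. (17) to sides $i-1$ and $i+1$. The probability is at most $e^{-\kappa S/2}$ times a power of $R$.

(3) For some $k$, the paths $\gamma_{k-1}$ and $\gamma_k$ share a vertex $z$ such that $\gamma_{k-1}$ up to $z$ and $\gamma_k$ from $z$ onward avoid $V_k$. Cut at $z$, at the first visit of $\gamma_{k-1}$ to $V_k$, and at the last visit of $\gamma_k$ to $V_k$. Equation (20) and the optimality of the $x_i$ bound the probability by $R^3e^{-B}$.

Suppose none of these occurs. Let $z_i$ be the first vertex of $\gamma_{i-1}$ lying on $\gamma_i$. Since (1) and (2) are excluded, the pieces of $\gamma_i$ from $z_i$ to $z_{i+1}$ form a self-avoiding loop $\Gamma$. Since (2) and (3) are excluded, $\Gamma$ meets every $V_k$, in the right order. Thus $\Gamma$ is anchored.

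Sum over the discarded ends by the cutting rule, and join the retained pieces by Eq. (8). This gives

$$\tfrac12W\le9^N\sum_{\Gamma\ \rm anchored}w(\Gamma)\prod_i\sum_{z_i}G'(x_i,z_i)^2\le C^N\sum_{\Gamma\ \rm anchored}w(\Gamma).$$

Loops are disjoint, so a configuration has at most $|V_1|$ anchored loops. Hence $\pi(\mathcal M)\ge W/R$ for large $R$.

*Step 5: dynamics.* Start the chain from $\pi(\cdot|\mathcal M)$. Comparison with the mean number of exits in the stationary chain bounds the probability of leaving $\mathcal M$ by time $t$ by

$$CL^2t\,\pi(\partial\mathcal M)/\pi(\mathcal M)\le CtR^6e^{-B}.$$

This tends to zero for $t=L^K$. The minus spins bordering an anchored loop contain a path of diameter at least $R/2$. The chain started from all minus lies below this chain, so it contains the same path. Since $\alpha$ is arbitrarily small, the lemma follows. ∎

### E. Local equilibrium at age $t$

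We use the free-energy method of Holley [18]. For $s=2^j$, put $r=\lfloor c_0\ln s\rfloor$. Let $\Pi$ resample $Q_r$ from its Gibbs law given the exterior, and put $I_s(t)=\mathbb E\|\mu_t-\mu_t\Pi\|_{Q_{r+1}}$.

On a large torus, let $f_t$ be the density of $\mu_t$ relative to the Gibbs measure $\pi$. The initial relative entropy is at most $C$ per site. It decreases at a rate of at least $c\sum_x\pi[(\nabla_x\sqrt{f_t})^2]$, where $\nabla_x$ is the change under a flip at $x$. Translation invariance of the disorder gives

$$\int_0^\infty\mathbb E\,\pi[(\nabla_x\sqrt{f_t})^2]\,dt\le C .$$

By Cauchy-Schwarz, $\|\mu_t-\mu_t\Pi\|^2$ is at most $C$ times the mean conditional variance of $\sqrt{f_t}$ in $Q_r$. Apply the gap bound (ii), and let the torus grow. For small $c_0$,

$$\int_0^\infty I_s(t)^2\,dt\le e^{Cr}\le s^{1/4}.\tag{22}$$

Call $t\in[s,2s)$ *regular* if

$$I_s(t)+\int_{|t'-t|\le s^{1/16}}I_s(t')\,dt'\le s^{-1/16}.$$

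Equation (22) gives $\int_0^{3s}I_s\le Cs^{5/8}$. By Markov's inequality, the irregular ages in $[s,2s)$ have measure $O(s^{3/4})$.

The measure $\mu_t\Pi$ is stationary under flips in $Q_r$. Hence the marginal of $\mu_t$ on $Q_r$ changes at a mean rate of at most $Cr^2I_s(t)$. For a small $\zeta\in(0,1)$ and all large regular $t$, it follows that

$$\mathbb E\|\mu_{t'}-\mu_t\|_{Q_r}\le t^{-\zeta}\qquad(|t'-t|\le t^{1/17}).\tag{23}$$

The next lemma is a quantitative form of Lebowitz's observation [19] that the energy controls all even correlations.

**Lemma 3.** If $\zeta$ is small enough, all large regular $t$ satisfy

$$-t^{-\zeta}\le\rho(t)\le C/\ln t,\tag{24}$$

$$\mathbb E\|\mu_t-\mu_{\rm eq}\|_{Q_k}\le e^{Ck}\big(|\rho(t)|+t^{-\zeta}\big)\qquad(1\le k\le r/2),\tag{25}$$

$$\mathbb E[\mu_t(\Psi_0)-\mu_{\rm eq}(\Psi_0)]\ge c\rho(t)-t^{-\zeta}.\tag{26}$$

*Proof.* Let $\phi^\xi$ be the random-cluster measure of the spins in $Q_r$ with boundary spins $\xi$. It is the wired measure $\phi^+$ conditioned on the decreasing event that opposite boundary spins are not connected. Hence $\phi^\xi$ lies stochastically below $\phi^+$, and

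$$d_e=\phi^+(e\text{ open})-\phi^\xi(e\text{ open})\ge0.$$

For a random bond $e=xy$ we have $\langle\sigma_x\sigma_y\rangle^+-\langle\sigma_x\sigma_y\rangle^\xi=2d_e/(1-\theta_e)$.

Let $\bar d_e$ be the average of $d_e$ over $\xi\sim\mu_t$ and over the disorder. For $e$ in $Q_{r/2}$, regularity and (P2) give

$$c\bar d_e-t^{-c}\le\mathbb E\,J_e[\mu_{\rm eq}(\sigma_x\sigma_y)-\mu_t(\sigma_x\sigma_y)]\le C\bar d_e+t^{-c}.$$

The middle term depends only on the direction of $e$, and its sum over the bonds at one site is $2\rho$. This proves the lower bound in Eq. (24), and also

$$\bar d_e\le C(|\rho|+t^{-c}),\qquad\sum_{e\ni x}\bar d_e\ge c\rho-Ct^{-c}.\tag{27}$$

For the upper bound in Eq. (24), note that $\xi$ creates at most $Cr$ open walls. The partition function with boundary $\xi$ is at least $e^{-Cr}$ times that with plus boundary. A given family of open walls therefore has probability at most $e^{Cr}$ times its weight $w$. By the identity in Eq. (8) and by Eq. (10), their total length $\ell$ satisfies $\langle e^{c\ell}\rangle\le e^{Cr}$. Thus $\langle\ell\rangle\le Cr$.

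Given the open walls, any other bond is no more likely to be unsatisfied than under plus boundary, because $Z_{D\setminus e}/Z_D$ decreases with $D$. Hence $\sum_ed_e\le Cr$. Summing Eq. (27) over $x\in Q_{r/4}$ gives $\rho\le C/r$.

For Eq. (25), it suffices to compare the spins on the ring $Q_k\setminus Q_{k-1}$ up to a global flip. Indeed, $\mu_t\Pi$ and $\mu_{\rm eq}$ are flip symmetric and have the same conditional law inside the ring. For a set $A$ of ring bonds, the probability that all are satisfied is

$$\phi^\xi(A\text{ open})\Big/\prod_{e\in A}(1-\theta_e).$$

By monotone coupling, this differs from its plus-boundary value by at most $e^{Ck}\sum_{e\in A}d_e$. Inclusion-exclusion over the $8k$ ring bonds, Eq. (27), and (P2) give Eq. (25).

For Eq. (26), observe that $\Psi_0$ is $2\beta$ times the flip rate at the origin. Given the spins, bond $xy$ is closed with probability $e^{-\beta J_{xy}(1+\sigma_x\sigma_y)}$. Hence

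$$\langle\Psi_0\rangle^\xi=2\beta\,e^{\beta\sum_yJ_{0y}}\,\phi^\xi(\mathcal O),$$

where $\mathcal O$ is the event that all bonds at the origin are closed.

On these bonds, the density $U$ of $\phi^\xi$ relative to $\phi^+$ is decreasing. It therefore takes its maximum $U_0\ge1$ on $\mathcal O$. For each random bond $e\ni0$ we have $d_e\le U_0-1$, and so

$$\phi^\xi(\mathcal O)-\phi^+(\mathcal O)=\phi^+(\mathcal O)(U_0-1)\ge cd_e .$$

Averaging and using Eq. (27) proves Eq. (26). ∎

### F. Excess energy $\rho(t)$

**Lemma 4.** For each $b>0$ there is a $K_0$ with the following property. For any $K>K_0$ and all sufficiently large $t_1$, two regular ages with $t_1^{K_0}\le t_2\le t_1^K$ cannot both satisfy $\rho(t_i)\le t_i^{-b}$.

*Proof.* Suppose they do. Call a box $x+Q_k$ *positive* if it contains no minus path of diameter at least $k/4$. Define *negative* symmetrically.

On the triangular lattice, every coordinate square is crossed by a plus path or a minus path. Consequently no box has both labels, neighboring boxes cannot have opposite labels, and one flip cannot reverse a label.

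At age $t_i$ use boxes of size $k_i$, a small multiple of $\ln t_i$ depending on $b$. By Eqs. (23)–(25) and (P1), there is $\epsilon=\epsilon(b)\in(0,1/17)$ such that three statements hold for $|t-t_i|\le t_i^{1/17}$, each with mean absolute error at most $t_i^{-\epsilon}$:

- A given box is labeled with probability one.
- It is positive with probability $1/2$.
- The mean of $\sigma_x\,1\{x+Q_{k_i}\text{ positive}\}$ is $\mu^+(\sigma_x)/2$.

Put $v=t_1^{\epsilon/2}$ and $L=\lfloor t_1^{\epsilon'}\rfloor$, with $\epsilon'$ small. A box that becomes unlabeled stays so for a time $c/k_1^2$ with probability at least $1/2$. Hence all boxes centered in $Q_L$ carry one common label throughout $[t_1,t_1+v]$, except with probability

$$p\le CL^2k_1^2\,t_1^{-\epsilon/2}.$$

Start two copies $\sigma^+$ and $\sigma^-$ from all plus and all minus at time $t_1$, with the same noise as $\sigma$. This device is used to locate walls in simulations [20]. Let $A$ be the event that $Q_{k_1}$ is positive at $t_1$. In a given sample, $A$ is independent of $\sigma^+$. Since $\sigma\le\sigma^+$, at time $t_1+v$ we have

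$$2\,{\rm Prob}(\sigma_x\ne\sigma_x^+,\ A)={\rm Prob}(A)\langle\sigma_x^+\rangle-\langle\sigma_x1_A\rangle .$$

By (P3) and the three statements above, both terms on the right equal $\mu^+(\sigma_x)/2$ up to a mean error $C(v^{-c}+t_1^{-\epsilon}+p)$. For small $\epsilon'$, the sum of these errors over $x\in Q_L$ tends to zero.

Thus, with probability tending to one, a positive label at $t_1$ implies $\sigma=\sigma^+$ on all of $Q_L$ at $t_1+v$. Likewise a negative label implies $\sigma=\sigma^-$ there.

Take a site $x_0$ at distance $Ct_1$, with $C$ large. By (i), the labels at $0$ and $x_0$ at time $t_1$ are asymptotically independent. With probability $1/4-o(1)$, the first is negative and the second positive.

The copy $\sigma^-$ lies below the chain of Lemma 2 started at $t_1$. On the event just described, $\sigma$ also lies below that chain at $t_1+v$, and hence at all later times. Since $t_2$ is at most a fixed power of $L$, Lemma 2 gives a minus path of diameter at least $cL$ in $Q_L$ at $t_2$. By symmetry there is an equally long plus path in $x_0+Q_L$. Both are present with probability at least $1/4-o(1)$.

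On the other hand, at $t_2$ all boxes of size $k_2$ centered within $2|x_0|$ of the origin are labeled, except with probability $Ct_1^2t_2^{-\epsilon}$. This tends to zero if $K_0=3/\epsilon$. The boxes then share one label. Since $k_2\ll L$, that is incompatible with the two long paths. ∎

Fix $\lambda>1$. The set of $t_0\in[1,2]$ for which $\lambda^jt_0$ is irregular has measure $O(\lambda^{-j/4})$. By the Borel-Cantelli lemma, we can choose $t_0$ so that $\lambda^jt_0$ is regular for all large $j$. Lemma 4 then gives

$$\limsup_{j\to\infty}\,(\lambda^jt_0)^b\rho(\lambda^jt_0)=\infty\qquad\text{for every }b>0.\tag{28}$$

We can therefore select regular ages $t_n\to\infty$ with $\rho(t_n)\ge t_n^{-1/n}$. This proves (a).

### G. AC susceptibility: $\Delta\chi'$ and $\Delta\chi''$

Put $\Theta_t(v)=\mathbb E[\mu_t(\Psi_v)-\mu_{\rm eq}(\Psi_v)]$. By (i), for $v\le v_0$ both $\Psi_v$ and $\partial_v\Psi_v$ are within $C^k/k!$ of functions of the spins in $Q_k$. Expand them in successive differences of these approximations, and apply Eq. (25). The series $\sum_ke^{Ck}C^k/k!$ converges, and the remainder beyond $k=r/2$ is smaller than any power of $1/t$.

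At large regular ages we thus have

$$|\Theta_t(v)|+|\partial_v\Theta_t(v)|\le C(|\rho|+t^{-\zeta}),\qquad\Theta_t(0)\ge c\rho-t^{-\zeta}.\tag{29}$$

By Eq. (23),

$$\Delta\chi'+i\Delta\chi''=\int_0^{v_0}g(v)\,\Theta_t(v)\,e^{i\omega v}\,dv+O(t^{-\zeta}).\tag{30}$$

Together with Eq. (24), this proves (d).

For (b), take the ages $t_n$ found above. By Eq. (29) and the Arzelà-Ascoli theorem, a subsequence of $\Theta_{t_n}/\rho(t_n)$ converges uniformly to a Lipschitz function $\Theta$ with $\Theta(0)>0$.

Along this subsequence, $\Delta\chi'/\rho$ and $\Delta\chi''/\rho$ converge to the cosine and sine transforms of $g\Theta$. Both transforms are entire and not identically zero, so their zeros are discrete. Integration by parts and the Riemann-Lebesgue lemma give

$$\lim_{\omega\to\infty}\omega\int_0^{v_0}g(v)\Theta(v)\sin\omega v\,dv=\Theta(0).\tag{31}$$

Hence the sine transform has only finitely many positive zeros. This proves (b).

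For (c), assume Eq. (5), and choose $\lambda>1$ close to 1. On a smaller band,

$$\Delta\chi''(\omega,\lambda t)=[1+o(1)]\,\lambda^{-a}\Delta\chi''(\lambda\omega,t).\tag{32}$$

We claim that whenever $t$ is large and both $t$ and $\lambda t$ are regular,

$$\Theta_{\lambda t}(0)\le\max\{\lambda^{-1/2}\Theta_t(0),\ t^{-\zeta/2}\}.\tag{33}$$

Otherwise, take a sequence of violations and divide $\Theta_t$ and $\Theta_{\lambda t}$ by $\Theta_{\lambda t}(0)$. By Eqs. (24) and (29), a subsequence has Lipschitz limits $\Theta^{(1)}$ and $\Theta^{(2)}$. These satisfy $\Theta^{(1)}(0)\le\lambda^{1/2}$ and $\Theta^{(2)}(0)=1$.

By Eqs. (30) and (32), the sine transforms $S_i$ of $g\Theta^{(i)}$ obey $S_2(\omega)=\lambda^{-a}S_1(\lambda\omega)$ on a band. By analyticity this holds for all $\omega$. Equation (31) then gives

$$1=\lambda^{-1-a}\Theta^{(1)}(0)\le\lambda^{-1/2},$$

which is false. This proves Eq. (33).

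Iterating Eq. (33) along $t=\lambda^jt_0$ gives $\Theta_t(0)\le Ct^{-\zeta/2}$. By Eq. (29), $\rho(t)\le Ct^{-\zeta/2}$ along the same ages. This contradicts Eq. (28), and the theorem is proved. ∎

## IV. DISCUSSION

The theorem excludes an asymptotic power law for the excess energy, which in the scaling description of coarsening is the inverse domain size. The particular flip rate matters only for the response function. Part (a) therefore also holds for heat-bath and Metropolis dynamics. For couplings and temperatures in the range of Sec. II, decay exponents of the kind proposed in Ref. [4] can describe only a transient, as the simulations of Ref. [6] suggest.

The mechanism differs from that of Refs. [7,8]. There a droplet is bounded by a closed line of weak bonds. Its log-probability and its barrier are both proportional to the perimeter, which produces a power law. Here the wall is held at finitely many valleys, and by Lemma 1 the ratio of cost to barrier can be made arbitrarily small.

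Next we compare with the GBIC of Ref. [2]. Very slow aging and the absence of $\omega t$-scaling both occur in our model, which has no frustration. Neither feature, taken alone, is therefore evidence of a chaotic FM phase. A decay $[\ln(t/t_*)]^{-p}$ would have the local exponent $p/\ln(t/t_*)$. For $p$ of order one and $\ln(t/t_*)\approx20$–$30$, this is comparable to the values $b''=0.015$–$0.074$ reported at 7 K. This comparison is only heuristic. The compound has competing interactions, interlayer coupling, and a reentrant spin glass phase, none of which is modeled here.

Finally we state the limits of the result.

(i) The lower bounds are proved along a sequence of ages. Lemma 4 shows in addition that regular ages with $\rho\le t^{-b}$ are followed by very long stretches without such ages.

(ii) The logarithmic law of Huse and Henley [3] is not proved.

(iii) Parts (b) and (c) concern fixed frequencies and a fixed measuring window. They say nothing about the joint limit $\omega\to0$, $t\to\infty$.

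(iv) The interval between $T_0$ and the Curie point of the random magnet is not covered. Its width is at most $(J_+/J_--1)T_0$, which is small for weak disorder.

## V. CONCLUSION

In the two-dimensional random-bond Ising ferromagnet below $T_0$, the excess energy and the aging parts of the AC susceptibility admit no power-law upper bound, apart from a discrete set of frequencies. The absorption obeys no asymptotic $\omega t$-scaling on any band. These results hold for arbitrarily weak disorder. Determining the exact decay law, and including antiferromagnetic bonds, will require further work.
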